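# Colouring (Claw, Co-diamond)-Free Graphs in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lozin and Malyshev determined the complexity of Colouring for all graph classes defined by forbidden induced subgraphs on at most four vertices, apart from three cases. One of these is the class of antiprismatic graphs or, equivalently for this problem, the class of $(K_{1,3},2P_1+P_2)$-free graphs. Earlier algorithms deal with subclasses in which the complement has boundedly many disjoint triangles. We prove that Colouring is polynomial-time solvable on the whole class. Our starting point is the decomposition of $3$-partite graphs into slices due to Dabrowski, Lozin and Paulusma. We use it to order the triangles of the complement linearly. With respect to this order, the obstructions to completing a set of triangles by a perfect matching can be expressed by a linear program that can be rounded without loss.

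## 1 Introduction

The Colouring problem asks whether the chromatic number $\chi(G)$ of a graph $G$ is at most a given integer. Král', Kratochvíl, Tuza and Woeginger [4] showed that on $H$-free graphs it is polynomial-time solvable if $H$ is an induced subgraph of $P_4$ or $P_1+P_3$, and NP-complete otherwise. For two or more forbidden induced subgraphs the classification is incomplete, even if these subgraphs are very small.

Lozin and Malyshev [6] treated all sets of forbidden induced subgraphs on at most four vertices. They reduced the classification to three cases:
$$(K_{1,3},\,2P_1+P_2,\,4P_1),\qquad (K_{1,3},\,4P_1),\qquad (C_4,\,4P_1).$$
The first is equivalent to the case $(K_{1,3},2P_1+P_2)$. Robin and Talon [10] still reported three minimal open cases in 2026.

We settle the first case. A graph is *prismatic* if every vertex outside a triangle has exactly one neighbour in that triangle. The $(K_{1,3},2P_1+P_2,4P_1)$-free graphs are exactly the complements of prismatic graphs, and are called *antiprismatic*. So we must compute, for a prismatic graph $G$, the least number $\theta(G)$ of cliques that partition $V(G)$.

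Chudnovsky and Seymour [2] divided prismatic graphs into orientable and non-orientable ones. Preissmann, Robin and Trotignon [8] computed $\theta$ in polynomial time in the non-orientable case and left the orientable case open. Robin and Robinson [9] solved the problem for $(C_4+2P_1)$-free prismatic graphs. Both results rest on a bound on the number of disjoint triangles, which allows one to try all sets of triangles and finish with a matching algorithm. Orientable prismatic graphs admit no such bound.

**Our Results.** We prove the following two theorems.

**Theorem 1.** *For prismatic graphs $G$, the number $\theta(G)$ can be computed in polynomial time.*

**Theorem 2.** *Colouring is polynomial-time solvable for $(K_{1,3},2P_1+P_2)$-free graphs, and in particular for antiprismatic graphs.*

**Our Technique.** In their work on clique-width and well-quasi-ordering, Dabrowski, Lozin and Paulusma [3] partition a $3$-partite graph into linearly ordered *slices*, so that part $i$ of each slice is complete to part $i+1$ and anti-complete to part $i+2$ of every later slice. They obtain the order by comparing small blocks. The absence of certain triangles makes the comparison transitive and places every other vertex at a single threshold of the order.

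In Section 3 we carry out this plan with triangles as blocks. The same pattern of adjacencies occurs in the chain decompositions of Chudnovsky and Seymour [2], whose structure theorem is much more detailed than what we need; we give direct proofs.

In Section 4 we use the order algorithmically. Because of the thresholds, most obstructions to a perfect matching only bound the number of chosen triangles in an interval. Such bounds survive the rounding of prefix sums, an idea familiar from cyclic scheduling [1] and circular-arc colouring [7]. Each remaining obstruction either leaves enough room for rounding or reveals enough about a solution for us to guess the missing information. Section 5 summarises the resulting classification.

## 2 Preliminaries

Graphs are finite and simple. In a prismatic graph, cliques have at most three vertices, each edge lies in at most one triangle, and two disjoint triangles are joined by a perfect matching. A vertex outside a triangle *sees* its unique neighbour in it. A vertex is a *core* vertex if it lies in a triangle. It is *private* if it lies in exactly one triangle, and *shared* if it lies in at least two. A *$t$-partition* is a partition of the vertex set into $t$ triangles and some edges. The *grid* is the line graph of $K_{3,3}$.

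A prismatic graph is *orientable* if its triangles can be cyclically oriented so that the matching between any two disjoint triangles preserves the orientation. This amounts to a system of linear equations modulo $2$, so it can be tested in polynomial time.

We write $O(1)$ for an absolute constant. To *guess* an object means to try all of polynomially many possibilities.

**Lemma 1 ([8]).** *For non-orientable prismatic graphs $G$, the number $\theta(G)$ can be computed in polynomial time.*

**Lemma 2 (Gallai–Edmonds, see [5]).** *Let $G$ be a graph of even order with no perfect matching. Let $D$ be the set of vertices missed by some maximum matching, and let $S_0=N(D)\setminus D$. Then $G[D]$ has at least $|S_0|+2$ components, all factor-critical, and $G-D-S_0$ has a perfect matching. The set $D$ can be found in polynomial time.*

A factor-critical graph has odd order. If it has more than one vertex, then it contains an odd cycle and has no vertex of degree $1$.

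**Lemma 3.** *Let $G$ be a prismatic graph with $16$ disjoint triangles and an induced grid $Q$. We can construct in polynomial time a prismatic graph $G'$ on the same vertices that has $16$ disjoint triangles, has fewer triangles than $G$, and satisfies $\theta(G')=\theta(G)$.*

*Proof.* The rows and columns of $Q$ are triangles. Hence the neighbourhood in $Q$ of an outside vertex is one of six transversals, which correspond to permutations. Distinct transversals of equal parity are disjoint, and transversals of different parity have one common vertex. The three vertices of a triangle disjoint from $Q$ have disjoint transversals, and so have a common parity.

At least seven of the $16$ triangles avoid $Q$, so four of them have the same parity, say even. Suppose an outside vertex $z$ has an odd transversal. Two of its neighbours in these four triangles have the same transversal, and this transversal contains a neighbour $y$ of $z$. Then $yz$ lies in two triangles, a contradiction.

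Colour $Q$ with $\mathbb Z_3$ according to its even transversals. Each outside vertex is adjacent to exactly one colour class, and adjacent outside vertices are adjacent to different classes. So no triangle meets both $Q$ and its complement. Keep the rows $R_1,R_2,R_3$, and replace the edges between them by joining colour $i$ of $R_a$ to colour $i+1$ of $R_b$ whenever $a<b$. The resulting graph $G'$ is prismatic and has lost only the three column triangles.

Consider a clique partition of either graph. Suppose it has $k$ triangles inside $Q$ and $p,q,r$ edges of the three colour pairs inside $Q$. It suffices to realise the same numbers in the other graph, since the outside distinguishes only colours. Take $k$ rows as triangles. The sums $p+q$, $q+r$, $r+p$ are at most $3-k$. If $p+q+r\le 3-k$, take each edge from a different remaining row. Otherwise $(k;p,q,r)$ is $(1;1,1,1)$ or, up to symmetry, $(0;2,1,1)$. Any two rows have a perfect matching with one edge of each colour pair, and this handles both cases. ∎

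Call a prismatic graph *standard* if it has no induced grid, has ten disjoint triangles, and is given with a proper colouring of its core vertices by $\mathbb Z_3$.

**Lemma 4.** *Let $T$ be a triangle of an orientable prismatic graph $G$ with no induced grid. Colouring each vertex by its neighbour in $T$ gives a proper colouring of the core vertices of $G-T$.*

*Proof.* Each triangle of $G-T$ receives all three colours. An edge between core vertices that lies in no triangle belongs to the matching between two disjoint triangles. By orientability this matching shifts the colours cyclically. If it preserved them, then these two triangles and $T$ would induce a grid. ∎

## 3 Slicing Prismatic Graphs

Throughout this section $G$ is standard. We write $T_i$ for the vertex of colour $i$ in a triangle $T$.

### 3.1 The Order on Triangles

For disjoint triangles, write $T<T'$ if $T_i$ is adjacent to $T'_{i+1}$ for every $i$. Exactly one of $T<T'$ and $T'<T$ holds.

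Suppose $T<T'<T''$. Then $T$ and $T''$ are disjoint, as a common vertex would have two neighbours in $T'$. Moreover $T''<T$ would produce a grid. So $<$ is transitive. In the language of [3], any set of disjoint triangles induces a graph partitioned into slices isomorphic to $K_3$. It remains to arrange intersecting triangles.

If triangles $S,S'\ne T$ contain $T_i$ and $T_{i+1}$, respectively, then they are disjoint, and
$$S<S'.\tag{1}$$
By (1) and transitivity, no triangle has three shared vertices.

Let $u$ be a shared vertex of colour $i$. A triangle $T\ni u$ is a *left* triangle of $u$ if $T_{i-1}$ is shared, a *right* triangle if $T_{i+1}$ is shared, and a *leaf* of $u$ otherwise. A triangle $S\not\ni u$ is *before* $u$ if $u$ sees $S_{i-1}$, and *after* $u$ otherwise. If $S$ is before $u$, then $S<T$ for all $T\ni u$, except that $S$ may meet one left triangle. The symmetric statement holds after $u$.

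A *crown* consists of triangles $\{a,r_j,l_j\}$ and $\{r_j,s_j,w\}$ for $j=1,\dots,k$, where $k\ge2$. We require that the former are all the right triangles of $a$, that the latter are all the left triangles of $w$, and that each $r_j$ lies in no other triangle. The two families are the *halves* of the crown, and the $r_j$ are its *middles*.

**Lemma 5.** *If a vertex has two right triangles or two left triangles, then all its right, respectively left, triangles form a half of a crown.*

*Proof.* Let $T,T'$ be right triangles of a vertex $a$ of colour $i$. Let $S\ne T$ contain $T_{i+1}$, and let $S'\neq T'$ contain $T'_{i+1}$. Then $T<S'$ and $T'<S$. If $S<S'$, then $T'<S'$, although $T'$ and $S'$ intersect. Similarly $S'<S$ is impossible, so $S$ and $S'$ have a common vertex $w$.

The colour of $w$ is not $i+1$. It is not $i$ either, since then (1) would give $S'<T$. So $w=S_{i+2}=S'_{i+2}$. As $S$ and $S'$ were arbitrary, $S$ is the only other triangle through $T_{i+1}$, and the same $w$ arises for every right triangle of $a$. The symmetric argument at $w$ completes the proof. ∎

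Put $\varphi(T)=|\{S:S<T\}|-|\{S:T<S\}|$. The non-empty level sets of $\varphi$ are the *slots*, numbered $1,\dots,\sigma$ in increasing order.

**Lemma 6.** *The following statements hold.*

1. *If $T<T'$, then $T$ lies in an earlier slot than $T'$.*
2. *If $u$ is shared and is not a middle, then the triangles through $u$ form at most three consecutive slots: its left triangles, its leaves and its right triangles, in this order.*
3. *The halves of a crown are consecutive slots.*
4. *A slot with two or more triangles is a half of a crown or the set of leaves of a vertex.*

*Proof.* Statement 1 follows from transitivity.

Let $u$ be shared, of colour $i$. For $T\ni u$, the value $\varphi(T)$ equals a constant depending on $u$, minus the number of other triangles through $T_{i-1}$, plus the number of other triangles through $T_{i+1}$. By Lemma 5, $\varphi$ is constant on the left triangles, larger on the leaves, and constant and larger still on the right triangles.

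Let $S$ be before $u$ and let $T\ni u$. If $S$ and $T$ are disjoint, then $\varphi(S)<\varphi(T)$. Otherwise $T$ is a right triangle of their common vertex. Then again $\varphi(S)<\varphi(T)$, unless $S$ is also a right triangle of that vertex. In the latter case $u$ is a middle, and $S$ and $T$ lie in the same half. Together with the symmetric statement this proves 2 and 3. Statement 4 follows, since any two triangles in a slot intersect. ∎

Thus triangles whose slots differ by at least $3$ are disjoint. Two slots are *far* if they differ by at least $10$. A *window* is the set of slots that are not far from a given slot. A core vertex *occurs* in the slots of its triangles.

### 3.2 Thresholds and Arcs

**Lemma 7.** *For every non-core vertex $x$ there are a colour $j$ and a slot $\tau$ such that $x$ sees colour $j$ in all slots before $\tau$, colour $j-1$ in all slots after $\tau$, and one of these two colours in each triangle of $\tau$.*

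*Proof.* Let $f(T)$ be the colour that $x$ sees in $T$. As $x$ lies in no triangle, $T<T'$ implies $f(T')\ne f(T)+1$.

Suppose $f$ takes all three values, on three triangles. Choose a triangle $X$ disjoint from them, and let $e=f(X)$. The triangle with value $e+1$ precedes $X$, and the one with value $e+2$ follows $X$. This is a contradiction. So $f$ takes values in some set $\{j-1,j\}$.

Suppose $T$ lies in an earlier slot than $T'$, with $f(T)=j-1$ and $f(T')=j$. Then $T$ and $T'$ intersect, necessarily in a vertex $u$ of colour $j+1$. By Lemma 6, $T$ is a left triangle of $u$ or $T'$ is a right triangle of $u$. By symmetry assume the former. Take a triangle $S\ne T$ through $T_j$. Then $f(S)\ne j$, and $S<T'$ gives $f(S)\ne j-1$, a contradiction. ∎

We fix such a pair for each $x$, and call $j$ the *type* and $\tau$ the *threshold* of $x$. A core vertex of colour $j+1$ that occurs in slot $\tau$ obeys the same rule in all slots at distance at least $3$ from $\tau$.

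Place the *position* $(s,i)$ at the point $i\sigma+s$ of a circle of length $3\sigma$. The vertices $T_i$, for $T$ in slot $s$, *occupy* this position. To a vertex as above we assign the open *arc* of length $\sigma$ from $(\tau,j-1)$ to $(\tau,j)$. For a core vertex we use any one of its slots. A vertex is adjacent to the occupants of positions in its arc, and non-adjacent to the occupants of positions outside the closure of its arc. For a core vertex, this is asserted only for slots at distance at least $3$ from $\tau$.

**Lemma 8.** *The following statements hold.*

1. *Let $v,u,v'$ have the same colour and occur, in this order, in pairwise far slots. Then $N(u)\subseteq N(v)\cup N(v')$.*
2. *Every permutation of the indices of a crown is an automorphism of $G$.*

*Proof.* For 1, let $i$ be the common colour and let $p\in N(u)$. If $p$ is not a core vertex, apply Lemma 7. If $p$ has colour $i-1$, then it occurs at most two slots after $u$, so it is adjacent to $v'$. The case of colour $i+1$ is symmetric.

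For 2, adjacency inside the crown is forced and symmetric: $l_j$ is adjacent to $s_k$ exactly when $j\neq k$, and there are no further edges outside its triangles. An outside vertex adjacent to $a$ or $w$ treats all indices alike. Any other outside vertex is adjacent, for each $j$, either to $r_j$ or to both $l_j$ and $s_j$. If both options occurred, it would see three colours. This is impossible for core vertices, and for the other vertices by Lemma 7. ∎

**Lemma 9.** *Let $I$ be a maximal independent set of an induced subgraph $H$ of $G$. Then at least one of the following holds.*

* *(a) An arc $[p,q]$ of length less than $\sigma$ contains all positions of the core vertices of $I$, and every vertex of $H$ occupying a position in $(p,q)$ belongs to $I$.*
* *(b) $I\subseteq N(u)$ for a shared vertex $u$ of $G$.*
* *(c) The core vertices of $I$ occur only within one window.*

*Proof.* First suppose there are triangles $T,T'$ meeting in a vertex $u$ of colour $i$ with $T_{i-1},T'_{i+1}\in I$. If (b) fails, then some $y\in I$ is not adjacent to $u$, so $y$ sees $T_{i+1}$ and $T'_{i-1}$. Hence $y$ is a non-core vertex of type $i-1$ or a core vertex of colour $i$. Its threshold, or each of its slots, is within distance $4$ of the slot of $T$. In a triangle far from $T$, the vertices $T_{i-1}$, $T'_{i+1}$ and $y$ therefore see three different colours. So (c) holds.

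Now suppose there are no such triangles, and that $I$ contains a core vertex. If the slot of $T$ is not later than that of $T'$, then $T_i$ and $T'_{i+1}$ cannot both lie in $I$. So any two positions of vertices of $I$ are at distance less than $\sigma$ on the circle. They therefore lie in an arc $[p,q]$ of length less than $\sigma$ whose ends are occupied by vertices of $I$.

Let $z\in V(H)\setminus I$ occupy a position in $(p,q)$, through a triangle $T$. It has a neighbour $y\in I$. If $y$ is not a core vertex, then the arc of $y$ contains $p$ or $q$, a contradiction. So $y$ lies in a triangle $T'$. If $y\in T$ or $T\cap T'=\emptyset$, then we have positions of $y$ and $z$ in $[p,q]$ at distance at least $\sigma$, a contradiction.

Hence $z\in T'$, and $z$ also occupies a position outside $[p,q]$. As its positions are consecutive, $z$ shares the position $p$ or $q$ with a vertex $z'\in I$. By Lemma 6, $z$ and $z'$ are middles of the same crown. Then they have the same positions, a contradiction. So (a) holds. ∎

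## 4 The Algorithm

The main work is the following result.

**Theorem 3.** *Given a standard graph $G$ and an integer $t$, we can decide in polynomial time whether $G$ has a $t$-partition.*

We assume that a $t$-partition exists, and describe guesses with which the algorithm finds one. A vertex is *used* if it lies in a triangle of the partition. Otherwise its *partner* is the other end of its edge. Slots, positions and core vertices always refer to $G$.

### 4.1 Preparing the Instance

**Step 1: reserving edges.** A slot is *wide of colour $i$* if it consists of two or more leaves of a vertex of colour $i$. Suppose there are more than three such slots. Each of the first three contains a leaf that is not in the partition, and the vertex of colour $i-1$ in this leaf is unused. Choose such a vertex $v_i$ that is not in an edge reserved for another colour, and *reserve* the edge $v_ip_i$ to its partner.

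We guess these at most three edges and delete their ends, obtaining a graph $H$. From now on a *solution* is a $t$-partition of $H$. It has $m=(|V(H)|-3t)/2$ edges and $N=m+t$ cliques.

**Step 2: thin vertices.** A shared vertex $u\in V(H)$ is *thin* if its neighbourhood in $H$ contains two edges and an independent set of size at least $N-1$.

**Lemma 10.** *There is a solution for which the set of used thin vertices can be guessed.*

*Proof.* The neighbourhood of $u$ in $H$ induces a matching together with isolated vertices. Say that an edge of this matching is *split* if its ends lie in different cliques of the solution. The number of cliques meeting $N(u)$ equals the independence number of this neighbourhood plus the number of split edges. So if $u$ is thin, then at most one clique misses $N(u)$, and some edge in $N(u)$ is not split.

Call a thin vertex *double* if it lies in a triangle with another thin vertex, and *single* otherwise. Let $T$ and $T'$ be a first and a last triangle whose vertices of colours $i$ and $i+1$ are both thin. All but four cliques meet the neighbourhoods of all of $T_i,T_{i+1},T'_i,T'_{i+1}$. Let $z$ be an unused vertex that occurs between $T$ and $T'$, far from both, and whose edge $zp$ is not one of these four cliques.

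* If $z$ has colour $i$, then $p$ is adjacent to $T_i$ and $T_{i+1}$, so $p=T_{i+2}$.
* If $z$ has colour $i+1$, then similarly $p=T'_{i+2}$.
* If $z$ has colour $i+2$, then $p$ forms a triangle with $T_i$ and $T'_{i+1}$, which is impossible.

So in every solution, all double vertices outside $O(1)$ windows are used.

Order the single vertices of each colour by their slots. Choose a solution that minimises the sum, over the colours, of the difference in rank between the last and the first used single vertex. Suppose an unused single vertex $u'$ occurs between these two vertices of its colour, far from both. By Lemma 8, its partner $p$ is adjacent to one of them, say $u$. Let $\{u\}\cup e$ be the triangle of the solution containing $u$, and let $e'$ be an edge in $N(u')$ that is not split. Replace the cliques $\{u\}\cup e$, $e'$, $\{u',p\}$ by $\{u'\}\cup e'$, $e$, $\{u,p\}$. No thin vertex other than $u,u'$ changes status, so this contradicts our choice.

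Hence the used thin vertices are determined by one interval of slots for each colour and the triangles of the solution in $O(1)$ slots. ∎

**Step 3: allowed triangles.** The following slots are *special*:

* the first three wide slots of each colour;
* wide slots that are thresholds of reserved non-core vertices;
* both halves of each crown that contains a reserved vertex.

In a special slot we guess the triangle of the solution, if there is one, and *allow* only that triangle. In every other crown we allow only $\{a,r_1,l_1\}$ and $\{r_2,s_2,w\}$. By Lemma 8 we may permute indices so that the solution complies, and this preserves the description obtained in Lemma 10. All remaining triangles are allowed, except that we never allow a triangle that is not contained in $H$.

We now fix such a solution, with set of slots $\mathcal P^*$.

The *classes* of a slot are the three sets of vertices of one colour in its allowed triangles. A set $\mathcal P$ of slots is *admissible* if its slots have non-empty, pairwise disjoint classes. Equivalently, each of its slots has an allowed triangle, and $\mathcal P$ contains at most one of the slots of each shared vertex that is not a middle.

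For an admissible set $\mathcal P$ of $t$ slots, let $H[\mathcal P]$ be obtained from $H$ by adding, for each class of each slot of $\mathcal P$, a *dummy* vertex whose neighbourhood is that class.

**Lemma 11.** *A perfect matching of $H[\mathcal P]$ can be turned into a $t$-partition of $G$ in polynomial time.*

*Proof.* Add the reserved edges to the matching. We are done if in each slot the dummies are matched to a single triangle. Otherwise, in some wide slot $s$ that is not special, two dummies are matched to $T_{i+1}$ and $U_{i-1}$. Here $T\ne U$ are leaves of a vertex $u$ of colour $i$.

Let $x$ be the partner of $U_{i+1}$ and let $y$ be the partner of $T_{i-1}$. If $x$ is adjacent to $T_{i+1}$, or $y$ to $U_{i-1}$, then exchanging two partners corrects $s$. Otherwise both $x$ and $y$ see $T_{i-1}$ and $U_{i+1}$. Since a triangle avoiding $u$ lies on the same side of all leaves of $u$, neither is a core vertex. So $x$ and $y$ have type $i-1$ and threshold $s$. We can now correct $s$ by matching the dummies to $T$ and finding new partners for $y$ and $U_{i-1}$. Alternatively, we can match them to $U$ and find new partners for $x$ and $T_{i+1}$.

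Suppose two such slots $s<s'$ have the same colour $i$. Choose the first option in $s$ and the second in $s'$. The vertex $y$ of $s$ sees colour $i+1$ in $s'$, and the vertex $x$ of $s'$ sees colour $i-1$ in $s$. So both slots are corrected.

Hence at most one slot $s$ of each colour $i$ remains. As $v_i$ lies in an earlier leaf, it is adjacent to $x$, $y$ and $u$. It lies in no triangle with $u$, so $p_i$ is not adjacent to $u$. As $s$ is not special, $p_i$ sees the same colour in all leaves of $s$. If this colour is $i-1$, use the edges $v_iy$ and $p_iU_{i-1}$. Otherwise use $v_ix$ and $p_iT_{i+1}$. ∎

### 4.2 Barriers

A *barrier* is a family $\mathcal K$ of disjoint, pairwise anti-complete, non-empty subsets of $V(H)$ whose core vertices occur only within six windows. We write $X=\bigcup\mathcal K$ and $S=N_H(X)\setminus X$, and let $Z$ be the union of the arcs of the vertices of $X$. The set $Z$ has at most three components.

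Let $g(s)$ be the number of classes of slot $s$ that are contained in $S$. If $s$ has no allowed triangle, let $g(s)$ instead be the number of positions of $s$ in $Z$. With $O(1)$ exceptions, $g(s)$ equals the number of positions of $s$ in $Z$, so $g$ changes value $O(1)$ times. For $z\in\mathbb R^\sigma$ put
$$\lambda(z)=|S|-|\mathcal K|-\sum_s g(s)z_s .$$
We identify sets of slots with their indicator vectors.

To *round* $z$ means to replace each prefix sum $z_1+\dots+z_s$ by its floor. Rounding preserves all *interval constraints*, that is, integer upper or lower bounds on the sum of $z$ over an interval of slots. Rounding changes $\lambda(z)$ by less than an absolute constant $C_1$.

Call $K\in\mathcal K$ *odd* if it contains an odd number of unused vertices. For each odd $K$, select an edge of the solution from $K$ to $S$. The unused vertices of $S$ outside the selected edges are *spare*. If $\delta$ is their number, then
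$$\lambda(\mathcal P^*)\ \ge\ \delta-|\{K\in\mathcal K: K\text{ is not odd}\}|.\tag{2}$$
The barrier is *tight* if $\delta\le C:=C_1+500$.

An admissible set $\mathcal P$ is *monotone* if there is a set $F$ of at most $C'$ slots with the following property. For each maximal interval $J$ of slots outside $F$, the set $\mathcal P\cap J$ is the latest or the earliest subset of $J$ of its size whose union with $\mathcal P\cap F$ is admissible. Here *latest* means that the $k$th slot is as late as possible for every $k$. Such a subset is found greedily, because conflicts between slots are given by intervals. The absolute constant $C'$ is determined by the next proof. All monotone sets can be listed in polynomial time.

**Lemma 12.** *If $Z$ is disconnected for some tight barrier, then $H[\mathcal P]$ has a perfect matching for some monotone set $\mathcal P$ of $t$ slots.*

*Proof.* Mark the slots of the six windows, the slots of spare core vertices, and the slots of the ends of the components of $Z$. Put every slot within distance $30$ of a marked slot into $F$. Let $J$ be a maximal interval outside $F$.

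Consider an edge $vx$ of the solution, where $v$ occurs in $J$. Call it *critical* if $x$ is a non-core vertex with threshold in $J$. If $x$ has type $j$, then the edge is a *prefix edge* when $v$ has colour $j$, and a *suffix edge* when $v$ has colour $j-1$.

*Claim 1. In a non-critical edge $vx$, the vertex $x$ is non-core or occurs only far from $J$. In the critical edges, either all vertices $v$ have the same colour or all vertices $x$ have the same type.*

Suppose $Z$ has two components. A component of length $\sigma+\ell$ has an initial part of length $\ell$, in which all the arcs forming that component start. The two initial parts and the two gaps of $Z$ have total length $\sigma$, and modulo $\sigma$ they tile the circle of slots. So $J$ and the slots not far from it lie under just one of these four intervals.

If this interval is an initial part, then all positions in these slots lie in $Z$. Hence $v\in S$, and since $v$ is not spare, $x\in X$. If $x$ is a core vertex, it occurs in the six windows. If $vx$ is critical, then the arc of $x$ starts in this initial part, which determines the type of $x$.

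If the interval is a gap, then the positions of one colour lie in the gap and the others lie in $Z$. No vertex of $X$ has its threshold in $J$, so in critical edges $v$ has the colour of the gap. Two adjacent core vertices occurring in these slots have different colours. One of them lies in $S$ and the other is not in $X$, so they do not form an edge of the solution.

If $Z$ has three components, then these are single arcs with the same threshold, and we argue as for an initial part. This proves Claim 1.

In particular, in a non-critical edge, $x$ sees the colour of $v$ throughout $J$.

*Claim 2. After exchanging partners, there is a slot $\rho\in J$ such that the following holds. Remove from $J$ the slots within distance $30$ of $\rho$. With respect to each of the two remaining intervals, the critical edges are all prefix edges or all suffix edges.*

Let $vx$ be a prefix edge and $v'x'$ a suffix edge. First suppose $v$ and $v'$ have the same colour. If the first slot of $v'$ in $J$ precedes that of $v$, replace the edges by $v'x$ and $vx'$. This moves the core end of a prefix edge earlier, so the process ends. A slot $\rho$ then separates the core ends of the two kinds of edge.

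Now suppose $x$ and $x'$ have the same type. If the threshold of $x$ precedes that of $x'$, replace the edges by $v'x$ and $vx'$. This decreases the sum of the thresholds in suffix edges, so the process ends. There is then a slot $\rho$ such that the thresholds of suffix edges are at most $\rho$ and those of prefix edges are at least $\rho$. Before $\rho$ the prefix edges are no longer critical, and after $\rho$ the suffix edges are no longer critical. This proves Claim 2.

Add the removed slots to $F$, for every $J$. Consider a remaining interval whose critical edges are all prefix edges. Replace the triangles $T^1<\dots<T^k$ of the solution in it by allowed triangles $U^1<\dots<U^k$ in the latest possible slots, taking $U^h=T^h$ when the slots agree.

Let $U^h_i$ be a newly used vertex with former partner $x$. Then $x$ is adjacent to $T^h_i$, which occurs in an earlier slot. If $T^h_i=U^{h'}_i$, then $x$ is also adjacent to $T^{h'}_i$, and so on. We end at a vertex that is no longer used, and match it to $x$. Different starting vertices lead to different ends, so we obtain a solution.

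For suffix edges use the earliest slots instead. The intervals can be treated one after another, since a core partner is only ever replaced by a vertex of the same colour in the same interval. The final set of slots is monotone. ∎

**Lemma 13.** *Fix a colour $i$. Let $a_i$ and $b_i$ be the first and last slots in which a vertex of colour $i$ that lies in a tight barrier occurs. Outside $O(1)$ windows, every vertex of $H$ of colour $i$ that occurs between $a_i$ and $b_i$ is used.*

*Proof.* Let $v$ lie in a member $K$ of a tight barrier. Consider an edge $up$ of the solution with $u\notin X$ and $p$ adjacent to $v$. Then $p\in K\cup S$, so $up$ is the selected edge of $K$ or contains a spare vertex. Hence there are at most $C+1$ such edges.

Apply this to vertices of tight barriers that occur in $a_i$ and in $b_i$. By Lemma 8, every unused vertex of colour $i$ that occurs between them, far from both, has a partner adjacent to one of them. So at most $2C+2$ such vertices occur outside the windows of the two barriers. ∎

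**Step 4: freezing slots.** For each colour that occurs in a tight barrier, guess $a_i$, $b_i$ and the windows of Lemma 13. We *freeze* $O(1)$ slots, so that each vertex occurring in these windows is *settled*, meaning that all slots not far from one of its slots are frozen. To freeze a slot, we guess whether it lies in $\mathcal P^*$ and allow only the triangle of the solution in it, if any. From now on, classes and the function $g$ refer to these smaller sets of allowed triangles. Tightness is unaffected.

We *prescribe* that all other vertices of $H$ of colour $i$ occurring between $a_i$ and $b_i$ are used. We also prescribe the status of each thin vertex, as guessed in Step 2.

None of these vertices lies in a class with two or more vertices. Indeed, thin vertices are shared, and a class with two vertices always contains an unused one. So each prescription is an interval constraint.

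### 4.3 The Linear Program

Start with the following system in $z\in[0,1]^\sigma$:

* $\sum_s z_s=t$;
* the interval constraints expressing admissibility;
* the values of the frozen slots;
* the prescriptions of Step 4.

Its integer solutions are admissible sets, and $\mathcal P^*$ is one of them. Since the total is fixed, a bound on the sum over a cyclic interval of slots is also an interval constraint.

**Lemma 14.** *Suppose $Z$ is connected or empty for every tight barrier. Let $\mathcal P$ be an integer solution of the initial system such that $H[\mathcal P]$ has no perfect matching. In polynomial time we can find one of the following:*

1. *an interval constraint satisfied by $\mathcal P^*$ and violated by $\mathcal P$;*
2. *a barrier with $\lambda(\mathcal P)<0$ and $\lambda(\mathcal P^*)\ge C_1$.*

*Proof.* Apply Lemma 2 to $H[\mathcal P]$, obtaining $D$ and $S_0$.

*Claim 1. Either we find a constraint as in 1, or we can discard at most one component of $H[\mathcal P][D]$ so that the core vertices in the other components occur only within six windows.*

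First suppose $H[\mathcal P]-S_0$ contains an odd cycle $Q$. If $Q$ lies in a component of $D$, discard that component. Let $v$ be a core vertex of a remaining component, and let $T\ni v$ be a triangle. No vertex of $Q$ is equal or adjacent to $v$. So each non-dummy vertex of $Q$ sees one of the two vertices of $T-v$.

The two neighbours of a dummy on $Q$ have the same colour and lie in leaves of one vertex, so they see the same vertex of $T$. As $Q$ is odd, it therefore has an edge whose ends see the same vertex of $T$. This edge lies in a triangle meeting $T$, and one of its ends has a colour different from that of $v$. That end is adjacent to all vertices of the colour of $v$ that occur far from $T$ on one side. Consequently, three of the vertices $v$ of the same colour cannot occur in pairwise far slots, and two windows per colour suffice.

Now suppose $H[\mathcal P]-S_0$ is bipartite. Then $D$ is independent. Together with one side of $H[\mathcal P]-D-S_0$, it forms an independent set containing more than half of all vertices. Let $I$ be the set of its non-dummy vertices. Its dummies belong to classes that miss $I$, so
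$$|I|-(\text{number of classes of slots of }\mathcal P\text{ that meet }I)>m.$$
This inequality persists when we extend $I$ to a maximal independent set of $H$. Put $h(s)=1$ if some allowed triangle of $s$ meets $I$, and $h(s)=0$ otherwise. Then $\mathcal P$ violates
$$\sum_s(1-h(s))z_s\le N-|I|.\tag{3}$$
The set $\mathcal P^*$ satisfies (3), since the vertices of $I$ lie in distinct cliques of the solution.

Apply Lemma 9. In case (c) the second alternative of the claim holds. In case (a), among the slots with an allowed triangle, those with $h(s)=1$ form a cyclic interval. So (3) is an interval constraint.

In case (b) we have $I\subseteq N(u)$. By maximality, $I$ contains every vertex of $N(u)\cap V(H)$, except one end of each edge in this set. So an allowed triangle that misses $I$ avoids $u$ and meets a left or right triangle of $u$. By Lemma 5, the triangles of this kind before $u$ pairwise intersect, as do those after $u$. Hence $\mathcal P$ has at most two slots with $h(s)=0$, and $N-|I|\le1$.

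If $N-|I|=0$, then (3) gives the constraint $z_s=0$ for a slot $s\in\mathcal P$. So let $N-|I|=1$. Then $\mathcal P$ has slots $s_1<s_2$ with $h=0$, one on each side of $u$. Thus $u$ is thin or reserved. Let $\varepsilon=1$ if $u$ is prescribed to be used, and $\varepsilon=0$ otherwise.

By Lemma 6, every allowed triangle in the slots from $s_1$ to $s_2$ either contains $u$ or misses $I$. Indeed, in the slots strictly between them, a triangle avoiding $u$ contains one of the two vertices of $N(u)\setminus I$ that lie in the allowed triangles of $s_1$ and $s_2$. So $\mathcal P^*$ satisfies
$$z_{s_1}+z_{s_1+1}+\dots+z_{s_2}\le1+\varepsilon,$$
whereas for $\mathcal P$ the sum is at least $2+\varepsilon$. This proves Claim 1.

Assume the second alternative holds. More than $|S_0|$ components remain. Let $\mathcal K$ consist of the non-empty intersections of these components with $V(H)$. This is a barrier, and $S\subseteq S_0$.

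Each other remaining component is a single dummy whose class lies in $S_0$. The classes are disjoint, so at most $|S_0\setminus S|$ of these classes are not contained in $S$. It follows that $|\mathcal K|+\sum_{s\in\mathcal P}g(s)>|S|$, that is, $\lambda(\mathcal P)<0$.

*Claim 2. If the barrier is not tight, then $\lambda(\mathcal P^*)\ge C_1$.*

A member of $\mathcal K$ is odd unless its component contains a dummy or it meets a triangle of the solution. Both events involve a slot in the six windows, which contain at most $114$ slots. Each slot has three dummies and at most one triangle of the solution, and a triangle meets at most one member of $\mathcal K$. So fewer than $500$ members are not odd, and Claim 2 follows from (2).

Suppose $X$ contains a core vertex $v$ that is not settled. Then $v$ is not prescribed to be used, as otherwise it would have a pendant dummy and could not lie in $D$. By Step 4, $v$ lies in no tight barrier. The barrier is also not tight if $Z$ is disconnected. In both cases Claim 2 gives outcome 2.

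Finally, suppose that $Z$ is connected and that all core vertices of $X$ are settled. In frozen slots all dummies are pendant and $\mathcal P$ agrees with $\mathcal P^*$. Hence no component that meets $X$ contains a dummy or a used vertex. All members of $\mathcal K$ are therefore odd, and (2) gives $\lambda(\mathcal P^*)\ge0$.

On the slots that are not frozen, $g$ counts the positions in one arc lying between $Z$ and its closure. It thus takes at most two consecutive values, the larger on a cyclic interval. As the frozen values and the total are fixed, $\lambda(z)\ge0$ is equivalent to an interval constraint. This is outcome 1. ∎

*Proof of Theorem 3.* For each choice of the guesses in Steps 1–3, test whether $H[\mathcal P]$ has a perfect matching for some monotone set $\mathcal P$ of $t$ slots. If this fails for the correct guesses, then the hypothesis of Lemma 14 holds by Lemma 12.

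Next, for each choice of the guesses in Step 4, repeat the following. Solve the current linear system and round the result, obtaining $\mathcal P$. If $H[\mathcal P]$ has a perfect matching, stop. Otherwise apply Lemma 14, and add either its interval constraint or the constraint $\lambda(z)\ge C_1$.

For the correct guesses, $\mathcal P^*$ satisfies all constraints, so the system remains feasible. The rounded vector satisfies every interval constraint present, and has $\lambda>0$ for every barrier constraint present. So each added constraint is new. There are only polynomially many possible constraints, since $g$ takes values in $\{0,1,2,3\}$ and changes value $O(1)$ times, and all constant terms are $O(|V(G)|)$ in absolute value. Hence we find a perfect matching within polynomially many rounds, and Lemma 11 gives a $t$-partition.

We abandon any guess for which the system becomes infeasible or this bound on the number of rounds is exceeded. We accept only after constructing a $t$-partition, so incorrect guesses cause no error. ∎

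### 4.4 Proofs of the Main Results

*Proof of Theorem 1.* The best clique partition with fewer than $16$ triangles is found by trying all sets of at most $15$ disjoint triangles and computing a maximum matching in the rest. We may therefore assume that $G$ has $16$ disjoint triangles. By repeated use of Lemma 3 we may assume that $G$ has no induced grid. By Lemma 1 we may then assume that $G$ is orientable.

A triangle and a singleton can always be replaced by two edges. So an optimal clique partition with as few triangles as possible either has no triangle or is a $t$-partition, with $(|V(G)|-t)/2$ cliques. It remains to decide, for each $t\ge16$, whether a $t$-partition exists.

Guess one of its triangles $T$. By Lemma 4, the graph $G-T$ is standard, unless it lacks ten disjoint triangles, in which case the guess is wrong. Now apply Theorem 3 to $G-T$ and $t-1$. ∎

*Proof of Theorem 2.* Let $G$ be the complement of a $(K_{1,3},2P_1+P_2)$-free graph. Every vertex outside a triangle of $G$ has one or three neighbours in it. If $G$ is $K_4$-free, then it is prismatic and Theorem 1 applies.

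Otherwise, let $Q$ be a maximal clique on at least four vertices. A vertex outside $Q$ has a non-neighbour in $Q$. It therefore has at most one neighbour in $Q$, and so has no neighbour in some triangle of $Q$. This is impossible, so $G$ is complete and $\theta(G)=1$. ∎

## 5 Summary for Forbidden Induced Subgraphs on Four Vertices

Theorem 2 removes the first of the three cases of Lozin and Malyshev [6] from their list. We do not settle the other two. The class of $(C_4,4P_1)$-free graphs has a different structure, see [10]. The class of $(K_{1,3},4P_1)$-free graphs contains the antiprismatic graphs. In its complements a vertex may have two neighbours in a triangle, so triangles may share edges and Lemma 6 no longer applies.

**Open Problem 1.** *Can the method of this paper be extended to $(K_{1,3},4P_1)$-free graphs?*

Our algorithm guesses a large constant number of objects, and we have not tried to reduce the exponent of its running time.

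**Open Problem 2.** *Is there a combinatorial algorithm of low polynomial complexity for colouring antiprismatic graphs?*
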